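\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ind}{ind}

\title{The edge-inducibility for almost all $\ell$}
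\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ind(k,\ell)$ be the largest possible fraction of the $k$-vertex subsets of a large graph that span exactly $\ell$ edges. We prove that $\sum_\ell\ind(k,\ell)^2=k^{o(1)}$. Consequently, for almost all $\ell$ at every scale, a random graph is optimal up to a factor $k^{o(1)}$. In particular, $\ind(k,\ell)=k^{-1+o(1)}$ for almost all $\ell\leq\binom k2$. This settles, with the best possible exponents, a conjecture of Grebennikov and Kwan and the graph case of a conjecture of Jain, Kwan, Mubayi, and Tran.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $X_{G,k}$ count the edges spanned by a uniformly random set of $k$ vertices. The maximum of $\Pr[X_{G,k}=\ell]$ over all $n$-vertex graphs does not increase with $n$, and its limit as $n\to\infty$ is the \emph{edge-inducibility} $\ind(k,\ell)$. Taking complements exchanges $\ell$ with $\binom k2-\ell$, so the range of interest is $1\leq\ell\leq\frac12\binom k2$.

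Alon, Hefetz, Krivelevich, and Tyomkyn~\cite{AHKT} began the study of this function and conjectured that it is at most $1/e+o(1)$ in this range. Their conjecture was proved through the work of Kwan, Sudakov, and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever, and Truji\'c~\cite{MMNT}. Much smaller bounds are now known for most $\ell$. Kwan and Sauermann~\cite{KS} proved that $\ind(k,\ell)=O(\sqrt{k/\ell})$. Grebennikov and Kwan~\cite{GK}, refining a result of~\cite{FS}, proved that $\ind(k,\ell)=O(\ell^{-1/4})$ for $\ell\leq k-\sqrt k$.

Neither bound can be improved in general: for $a\leq k/2$, a complete bipartite graph gives $\ind(k,a(k-a))=\Omega(a^{-1/2})$, and a clique with isolated vertices gives $\ind(k,\binom a2)=\Omega(a^{-1/2})$. However, these examples concern very special values of $\ell$. For a general $\ell$, the obvious construction is a random graph, which only gives $\Omega(\ell^{-1/2})$. Two conjectures predict that the upper bounds are typically off by a power. The first is the graph case of a conjecture of Jain, Kwan, Mubayi, and Tran~\cite{JKMT}, and the second is from~\cite{GK}.

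\begin{conjecture}\label{conj:dense}
For some $\delta>0$, a $1-o(1)$ fraction of all $\ell\leq\binom k2$ satisfy $\ind(k,\ell)\leq k^{-1/2-\delta}$.
\end{conjecture}

\begin{conjecture}\label{conj:sparse}
For some $\delta>0$, a $1-o(1)$ fraction of all $\ell\leq k$ satisfy $\ind(k,\ell)\leq\ell^{-1/4-\delta}$.
\end{conjecture}

\noindent
Here and below, asymptotic notation refers to $k\to\infty$. We prove both conjectures and determine the true exponents. Everything follows from a single inequality.

\begin{thm}\label{thm:main}
For every $\eps>0$ and all sufficiently large $k$, we have
\[ \sum_{\ell=0}^{\binom k2}\ind(k,\ell)^2\leq k^{\eps}. \]
\end{thm}

\begin{corollary}\label{cor:typical}
There is a constant $c>0$ such that the following holds for every $\eps>0$ and all sufficiently large $k$. If $1\leq L\leq\frac12\binom k2$, then all but at most $k^{-\eps}L$ of the integers $1\leq\ell\leq L$ satisfy
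\[ c\,\ell^{-1/2}\leq\ind(k,\ell)\leq k^{\eps}\ell^{-1/2}. \]
\end{corollary}

Thus Conjecture~\ref{conj:dense} holds for every $\delta<1/2$ and Conjecture~\ref{conj:sparse} for every $\delta<1/4$, and both fail for larger $\delta$. The theorem also counts the exceptional values at every level: at most $\rho^{-2}k^{o(1)}$ values of $\ell$ satisfy $\ind(k,\ell)\geq\rho$. This is tight for all $1/k\leq\rho\leq1$.

The difficulty is that the host graph may depend on $\ell$. We first show that every graph behaves like a blow-up of a bounded graph together with some noise. This step uses decoupling in Fourier space and a dichotomy between high and low rank, as in the work of Berkowitz~\cite{Ber} and of Kwan, Sah, Sauermann, and Sawhney~\cite{KSSS}; see also~\cite{KS2}. What remains is to count solutions of a quadratic equation in short boxes, where the variables have very different sizes and the box may depend on $\ell$. We do this by a version of the circle method with one family of major arcs for each variable. The minor arcs are estimated on average over all boxes, and each family of major arcs leads to a problem with fewer variables. Pairing an $\ell^2$ bound on minor arcs with a pointwise bound by Ramanujan sums is an idea of Bourgain~\cite{Bou}, used for averages along the squares in~\cite{HLY}. Divisor estimates were used in quadratic anticoncentration by Costello~\cite{Cos}.

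The sum in Theorem~\ref{thm:main} is $\Omega(\log k)$, and we do not know whether it is polylogarithmic. Our argument does not apply to $r$-uniform hypergraphs with $r\geq3$. For these, the optimal worst-case bound in the dense range was recently obtained in~\cite{Gre}, but we leave the conjecture of~\cite{JKMT} open.

\section{A short proof of the lower bound}

We begin with the easy half of Corollary~\ref{cor:typical}, which is folklore.

\begin{proposition}\label{prop:lower}
There is a constant $c>0$ such that $\ind(k,\ell)\geq c\,\ell^{-1/2}$ whenever $1\leq\ell\leq\frac12\binom k2$.
\end{proposition}

\begin{proof}
Let $G=G_{n,p}$ with $p=\ell/\binom k2$. The expectation of $\Pr[X_{G,k}=\ell]$ is the probability that a binomial random variable with parameters $\binom k2$ and $p$ equals its mean $\ell$. By Stirling's formula, this is $\Omega(\ell^{-1/2})$.
\end{proof}

Corollary~\ref{cor:typical} now follows from Theorem~\ref{thm:main}, since each $\ell\leq L$ violating the upper bound contributes more than $k^{2\eps}/L$ to the sum.

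\section{Proof of Theorem~\ref{thm:main}}

We write $\ee(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $\ZZ$. For $f\colon\ZZ\to\mathbb C$, let $\hat f(\theta)=\sum_\ell f(\ell)\ee(\theta\ell)$. A quantity is \emph{negligible} if it is $O_C(k^{-C})$ for every $C$. We often use the fact that a nonzero integer of size $k^{O(1)}$ has $k^{o(1)}$ divisors. We also need the following standard estimate.

\begin{lemma}\label{lem:count}
For $\theta\in\RR$ and $H\geq1$, there is a reduced fraction $a/q$ with $1\leq q\leq H$ such that, for every $\gamma\in\RR$, the number of solutions of $\|\theta u+\gamma\|\leq1/H$ among any $D$ consecutive integers $u$ is
\[ O\Big(1+\frac DH+\min\Big\{\frac Dq,\frac1{H|q\theta-a|}\Big\}\Big). \]
\end{lemma}

\begin{proof}
If $q$ is the denominator of a convergent of $\theta$, then any $q$ consecutive integers contain $O(1+q/H)$ solutions. Hence the total is $O(1+D/H+D/q+q/H)$. Apply this to the last convergent $a/q$ with $q\leq H$ and, if it exists, to the next one, whose denominator lies between $H$ and $1/|q\theta-a|$.
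\end{proof}

The next definition describes a blow-up with noise. One should think of $z_i$ as the number of sampled vertices in a part of size about $N_i$, and of $m$ as the number of edges not explained by the blow-up.

\begin{definition}
An \emph{$(s,h)$-model} consists of real numbers $N_1,\dots,N_s\in[1,k]$ and $m\in[1,k^3]$, an integer $K\in[k/h,k]$, and a polynomial $F$ of degree at most two in $K,z_1,\dots,z_s$ with integer coefficients bounded by $h$ in absolute value. We regard $F$ as a function of $z\in\ZZ^s$ and put $H_i=\sqrt{N_i}$.

A \emph{box} is a product of $s$ sets, the $i$-th of which consists of $\lceil H_i\rceil$ consecutive integers in $[-hN_i,hN_i]$. A \emph{noise} is a function $\nu\colon\ZZ^s\times\ZZ\to[0,\infty)$ such that $\nu(z,\xi)=0$ for $|\xi|>m$ and the following holds. For every $N\in[1,k]$ and every choice of values for the coordinates $z_i$ with $N_i<N$, there is a probability measure $\pi$ on $\RR$ such that
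\begin{equation}\label{eq:noise}
\nu(z,\xi)\leq m^{-1/2}\,\pi([\xi-\rho,\xi+\rho]),\qquad\text{where }\rho=\sqrt m+m/\sqrt N,
\end{equation}
for all $\xi$ and all $z$ with these values. The \emph{profile} of the model is
\[ p(\ell)=\sup_{B,\nu}\ \E_{z\in B}\,\nu(z,\ell-F(z)), \]
where $B$ ranges over boxes and $\nu$ over noises.
\end{definition}

\begin{proposition}\label{prop:reduce}
For every $\eps>0$ there is $s_0$ such that, for large $k$, there is a family of at most $k^\eps$ models, each an $(s,s_0)$-model with $s\leq s_0$, whose profiles satisfy
\[ \ind(k,\ell)\leq k^{-5}+k^\eps\max_p p(2\ell)\qquad\text{for all }\ell. \]
\end{proposition}

\begin{proposition}\label{prop:profile}
For all $s\geq0$ and $\eps>0$ there is $\delta>0$ such that, for large $k$, the profile of every $(s,k^\delta)$-model satisfies $\|p\|_2\leq k^\eps$.
\end{proposition}

Together, these show that the $\ell^2$-norm of $\ind(k,\cdot)$ is at most $k^{-4}+k^{3\eps}$, which proves Theorem~\ref{thm:main}. The rest of the paper is devoted to the two propositions.

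\subsection{Proof of Proposition~\ref{prop:reduce}}

We prove the statement for small $\eps$ with $k^{O(\eps)}$ in place of $k^\eps$. In this subsection, the constant in an exponent $O(\eps)$ is absolute, and all other implied constants may depend on $\eps$.

Let $G$ be a graph with $2k$ vertices and adjacency matrix $M$. Let $A$ be a uniformly random subset of $V(G)$, with indicator vector $x$, and let $X=e(A)$. By monotonicity in $n$, it suffices to bound $\sqrt k\,\Pr[X=\ell,\,|A|=k]$ for all such $G$.

\begin{claim}\label{cl:smooth}
Let $m\geq1$ and let $\mu$ be a measure on $\ZZ$ of mass at most $1$. Suppose that $|\hat\mu(\theta)|\leq k^{-20}$ unless $\|q\theta\|\leq k^{4\eps}/\sqrt m$ for some $1\leq q\leq k^{4\eps}$. Then
\[ \mu(\ell)\leq O(k^{-20})+k^{O(\eps)}m^{-1/2}\mu([\ell-\sqrt m,\ell+\sqrt m]). \]
\end{claim}

\begin{proof}
We may assume $\sqrt m>k^{4\eps}$. Take a cutoff $\chi\colon\RR/\ZZ\to[0,1]$ that equals $1$ on the exceptional set, is supported within distance $k^{4\eps}/\sqrt m$ of it, and is smooth at this scale. Its Fourier coefficients are at most $k^{O(\eps)}/\sqrt m$, and they are negligible beyond $\sqrt m$. Now apply Fourier inversion to $\hat\mu=\chi\hat\mu+(1-\chi)\hat\mu$.
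\end{proof}

The \emph{distance} between two vertices is the Hamming distance between their rows of $M$. Let $r=\lceil100/\eps\rceil$ and $\Delta=k^{4\eps}$. For each $t\in\{\Delta,k^\eps\Delta,k^{2\eps}\Delta,\dots\}$, up to the first value exceeding $2k$, fix a maximal family $\cT_t$ of disjoint $2^r$-tuples of vertices such that the distances within each tuple are at least $t$. Call $\cT_t$ \emph{large} if $|\cT_t|\geq k^{3\eps}$.

A vertex \emph{separates} a pair if it is adjacent to exactly one of its members. A \emph{triple system} is a family of disjoint triples $(u_i,u_i',v_i)$ such that $v_j$ separates $\{u_i,u_i'\}$ if and only if $i=j$. Let $m_0$ be the maximum of $1$, the sizes of all triple systems, and the numbers $t|\cT_t|$ for large $\cT_t$.

\begin{claim}\label{cl:decay}
For every $\gamma\in\RR$, we have $|\E\,\ee(\theta X+\gamma|A|)|\leq k^{-20}$ unless $\|q\theta\|\leq k^\eps/\sqrt{m_0}$ for some $1\leq q\leq k^\eps$.
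\end{claim}

\begin{proof}
Suppose that there is no such $q$; in particular $m_0>1$. For $Y\subseteq V(G)$, let $y$ be the difference of two independent copies of $x$ on $Y$, extended by zero. Applying Cauchy--Schwarz to the expectation over the coordinates outside $Y$ gives
\begin{equation}\label{eq:decouple}
|\E\,\ee(\theta X+\gamma|A|)|^2\leq\E\prod_{u\notin Y}|\cos(\pi\theta(My)_u)|\leq\E\exp\Big(-\sum_{u\notin Y}\|\theta(My)_u\|^2\Big).
\end{equation}
If $m_0$ is the size of a triple system, let $Y$ consist of the vertices $v_i$. Then $(My)_{u_i}-(My)_{u_i'}=\pm y_{v_i}$, so \eqref{eq:decouple} is at most $\exp(-\Omega(m_0\|\theta\|^2))$, which is negligible.

Otherwise $m_0=tn$, where $n=|\cT_t|\geq k^{3\eps}$. Given a tuple in $\cT_t$, classify the columns of $M$ by their entries in its $2^r$ rows. Discarding the small classes removes fewer than $t/2$ columns and leaves classes of size $\Omega(t)$. The rows remain distinct, so they have rank at least $r$. We can thus select $r$ rows and $r$ classes that form an invertible $0/1$-matrix $U$. A random choice yields a set $Y$ such that, for $\Omega(n)$ of the tuples, the selected rows lie outside $Y$ and each selected class has $t'=\Omega(t)$ columns in $Y$.

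Fix such a tuple and condition on $y$ outside these $rt'$ columns. The selected entries of $My$ then form a translate of $U\zeta$, where $\zeta_1,\dots,\zeta_r$ are independent lazy random walks with $t'$ steps. Let $\lambda=k^{\eps/2}/\sqrt n\leq k^{-\eps}$ and $d=|\det U|$. If $\|\theta(My)_u\|\leq\lambda$ for all selected rows $u$, then $\|d\theta\zeta_i+\gamma_i\|=O(\lambda)$ for all $i$, where the $\gamma_i$ are constants. Each $\zeta_i$ has point probabilities $O(t^{-1/2})$, and $|\zeta_i|>\sqrt t\log k$ has negligible probability. By Lemma~\ref{lem:count}, for some $q\geq1$, the $i$-th condition holds with probability
\[ O\Big(t^{-1/2}+\lambda\log k+\min\Big\{\frac{\log k}q,\frac\lambda{\sqrt t\,\|qd\theta\|}\Big\}\Big)=O(k^{-\eps/2}), \]
where we used that either $qd>k^\eps$ or $\|qd\theta\|>k^\eps/\sqrt{tn}$. So all $r$ conditions hold with probability $O(k^{-50})$. By Markov's inequality, with probability $1-O(k^{-50})$, the sum in \eqref{eq:decouple} is $\Omega(n\lambda^2)=\Omega(k^\eps)$.
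\end{proof}

A graph is a \emph{blow-up} of a partition if each part is a clique or an independent set, and each pair of parts is complete or empty.

\begin{claim}\label{cl:blowup}
There is a set $T$ of $O(k^{3\eps})$ vertices and a partition of $V(G)\setminus T$ into $O(1)$ parts $V_i$ such that $G-T$ differs from a blow-up of this partition in at most $k^{9\eps}m_0$ pairs.
\end{claim}

\begin{proof}
Let $T$ consist of the vertices covered by the families $\cT_t$ that are not large. For $v\notin T$, let $t(v)$ be the least $t$ for which $\cT_t$ does not cover $v$. Call $v$ \emph{light} if $t(v)=\Delta$ and \emph{heavy} otherwise. A heavy vertex is covered by the large family $\cT_{t(v)/k^\eps}$, so the sum of $t(v)$ over heavy vertices is $O(k^\eps m_0)$.

By maximality of $\cT_t$, the vertices it does not cover are within distance $t$ of fewer than $2^r$ \emph{centres}. Assign to each $v\notin T$ a centre within distance $t(v)$. Partition $V(G)\setminus T$ according to the assigned centre and the adjacencies to all centres. Vertices $u,u'$ in the same part then have distance at most $t(u)+t(u')$. Let $d(v)$ be the sum over $i$ of the smaller of the numbers of neighbours and non-neighbours of $v$ in $V_i\setminus\{v\}$. The row of a centre is constant on each part, so $d(v)\leq t(v)$.

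Take a maximal family of disjoint triples $(u,u',v)$ of light vertices in which $u,u'$ lie in the same part and are separated by $v$. Each such pair is separated by at most $2\Delta$ vertices, and each light $v$ separates at most $d(v)\leq\Delta$ of the pairs. Hence an $\Omega(1/\Delta)$ fraction of the family forms a triple system, and the family has size $O(\Delta m_0)$. Let $Z$ consist of its vertices and the heavy vertices, so that $\sum_{v\in Z}t(v)=O(\Delta^2m_0)$.

In each part choose a vertex $w_i$ minimising $t(w_i)$, outside $Z$ if possible. By maximality, a vertex $v\notin Z\cup T$ other than the $w_i$ can separate $w_i$ from $u\in V_i\setminus\{v\}$ only if $u\in Z$. So the sum of $d(v)$ over these vertices is at most $\sum_{u\in Z}2t(u)$. It follows that $d:=\sum_{v\notin T}d(v)=O(\Delta^2m_0)$.

Finally, fix two parts, possibly equal. Colour a vertex of either part black if it is adjacent to most of the other, and white otherwise. At most $d$ pairs are edges with a white end or non-edges with a black end, and these include all bichromatic pairs. Since $\min\{\alpha\beta,(1-\alpha)(1-\beta)\}\leq\alpha(1-\beta)+\beta(1-\alpha)$ for $\alpha,\beta\in[0,1]$, one of the two colours has only $O(d)$ monochromatic pairs. Thus $O(d)$ changes make the two parts complete or empty to each other.
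\end{proof}

For $v\notin T$, let $b_v=|N(v)\cap A\cap T|$. Let $m_1$ be the largest number of disjoint pairs $\{u,u'\}$, each inside a part, with $b_u\neq b_{u'}$. Let $m$ be the least power of two with $m\geq k^{20\eps}(m_0+m_1)$. Both numbers depend only on $A\cap T$, and $m\leq k^3$. We claim that
\begin{equation}\label{eq:smoothed}
\Pr[X=\ell,\,|A|=k]\leq k^{-18}+k^{O(\eps)}\,\E\Big[m^{-1/2}\one\big[|X-\ell|\leq\sqrt m,\ |A|=k\big]\Big].
\end{equation}
Claims~\ref{cl:smooth} and~\ref{cl:decay} give this with $m_0$ in place of $m$. Now condition on $A\cap T$. If $m_1<4k^{9\eps}m_0$, we may replace $m_0$ by $m$ at a cost of $k^{O(\eps)}$. Otherwise, at least $m_1/2$ of the pairs avoid all the changes in Claim~\ref{cl:blowup}. If $A$ contains exactly one vertex of such a pair, then exchanging it for the other changes $X$ by $\pm(b_u-b_{u'})$, regardless of the rest of $A\setminus T$. Hence the conditional measure $\mu(\cdot)=\Pr[X=\cdot\,,\,|A|=k\mid A\cap T]$ satisfies
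\[ |\hat\mu(\theta)|\leq\exp\Big(-\Omega\Big(m_1\min_{1\leq q\leq|T|}\|q\theta\|^2\Big)\Big). \]
Applying Claim~\ref{cl:smooth} with $m_1$ at each point within $\sqrt{m_0}$ of $\ell$ gives \eqref{eq:smoothed}.

Choose a uniformly random representative $v_i\in V_i$ in each part, and call $v\in V_i$ \emph{irregular} if $b_v\neq b_{v_i}$. Outside a maximum family of pairs as above, $b$ is constant on each part. So for each outcome of $A\cap T$, the expected number of irregular vertices is at most $4m_1$. We can therefore fix the representatives so that at least half of the expectation in \eqref{eq:smoothed} comes from outcomes with at most $8m_1$ irregular vertices. At a further cost of $O(\log k)$, we also fix the value of $m$. Let $\cE$ be the resulting event, which depends only on $A\cap T$.

Split $T$ into classes according to adjacency to the representatives. Let $C_0,\dots,C_s$ be the parts and the nonempty classes, where $C_0$ is the largest. For $i\geq1$, let $z_i=|A\cap C_i|$ and let $N_i$ be $|C_i|$ rounded down to a power of two. The number of edges of the blow-up inside $A$, plus $\sum_ib_{v_i}|A\cap V_i|$, is a quadratic polynomial in the numbers $|A\cap C_i|$. When $|A|=k$, twice this polynomial equals $F(z)$, where $F$ has bounded integer coefficients as a polynomial in $K=k$ and $z$. Thus
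\[ 2X=F(z)+E, \]
where $E$ accounts for the changed pairs, the irregular vertices, and the edges inside $T$. For each outcome of $A\cap T$ in $\cE$, it is a polynomial in $(x_v)_{v\notin T}$ whose coefficients have absolute sum at most $m/2$. The data $F$, $N_i$, $m$ form one of $(\log k)^{O(1)}$ possible models. Define
\[ \nu(z',\xi)=\sqrt k\,H_1\cdots H_s\,m^{-1/2}\,\Pr\big[\cE,\ |A|=k,\ z=z',\ |E-\xi|\leq2\sqrt m\big]. \]
Then $\nu$ vanishes for $|\xi|>m$, and
\[ \sqrt k\,m^{-1/2}\,\Pr\big[\cE,\ |A|=k,\ |X-\ell|\leq\sqrt m\big]=\frac1{H_1\cdots H_s}\sum_{z}\nu(z,2\ell-F(z)). \]
Outside a union of $(\log k)^{O(1)}$ boxes, the terms on the right have negligible sum. To finish, it is enough to show that $k^{-O(\eps)}\max\{\nu-k^{-10},0\}$ is a noise.

If $N\leq|T|$, we use the bound $\nu=O(m^{-1/2})$ and take $\pi$ uniform on $[-m,m]$, losing a factor $O(\sqrt{|T|})$ in \eqref{eq:noise}. Suppose that $N>|T|$. Reveal $A$ on every $C_i$ with $i\geq1$ and $N_i<N$; this includes $T$. The \emph{weight} of a vertex is the absolute sum of the coefficients of $E$ that involve it. In each remaining $C_i$, reveal $A$ on the half of the vertices with the largest weights. Every unrevealed vertex has weight $O(m/N)$, so the squares of these weights sum to $O(m^2/N)$. By the bounded differences inequality, $E$ lies within $(m/\sqrt N)\log k$ of its conditional mean, except with negligible probability. Moreover, the remaining counts $|A\cap C_i|$ are conditionally independent, with point probabilities $O(|C_i|^{-1/2})$. Therefore, up to a negligible error,
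\[ \nu(z,\xi)\leq O(m^{-1/2})\,\pi_0([\xi-\rho\log k,\xi+\rho\log k]), \]
where $\pi_0$ is the law of the conditional mean, given the values of the $z_i$ with $N_i<N$. Convolving $\pi_0$ with the uniform measure on $[-\rho\log k,\rho\log k]$ gives \eqref{eq:noise} up to a factor $O(\log k)$. \qed

\subsection{Proof of Proposition~\ref{prop:profile}}

We use induction on $s$. For $s=0$, we have $p(\ell)\leq m^{-1/2}\one[|\ell-F|\leq m]$, so $\|p\|_2^2\leq3$.

Let $s\geq1$. Choose $\eta>0$ small in terms of $s$, $\eps$, and the value of $\delta$ for $(s-1,\eps/2)$. Then choose $\delta$ much smaller than $\eta$. From now on, implied constants depend only on $s$, except for harmless constants in derivative bounds and negligible terms. We write $X\lesssim Y$ for $X\leq k^{O(\eta)}Y$. We use this notation inside events as well, and the constant may grow from one occurrence to the next. Every quantity of the form $h^{O(1)}$ below will be at most $k^\eta$.

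\medskip\noindent\textit{A normal form.}
Assume for now that $N_1\geq\dots\geq N_s$. We give the symbols $K,z_1,\dots,z_s,1$ the \emph{scales} $k,N_1,\dots,N_s,1$. The \emph{leading symbol} of a nonzero linear form in these symbols is the first one that occurs in it. Let $G_j=\partial F/\partial z_j$.

Consider a substitution $z=Lz'+r$, where $L$ is an invertible upper triangular integer matrix with entries of size $h^{O(1)}$, and $r$ runs over $h^{O(1)}$ small representatives of $\ZZ^s/L\ZZ^s$. It maps noises to noises, since fixing the $z_i'$ with $N_i<N$ fixes the $z_i$ with $N_i<N$. The preimage of a box is covered by $h^{O(1)}$ boxes. So at a cost of $h^{O(1)}$, we may pass to the resulting $(s,h^{O(1)})$-models. By Gaussian elimination, we can choose $L$ so that the nonzero forms $G_j$ have distinct leading symbols.

If some $G_j$ is zero, or some $N_j<k^{10\eta}$, we fix the value of $z_j$. This gives at most $k^{11\eta}$ different $(s-1,k^{30\eta})$-models, and so $\|p\|_2\lesssim k^{\eps/2}$ by induction. Assume that neither is the case, and let $D_j$ be the scale of the leading symbol of $G_j$.

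A \emph{combination} is a form $\Lambda=\sum\alpha_jG_j$ with integer coefficients $|\alpha_j|\leq h^{C}$, not all zero, where $C=C(s)$ is large. Its leading symbol has scale $D(\Lambda)=\max\{D_j:\alpha_j\neq0\}$. A box is \emph{generic} if $|\Lambda|\geq k^{-2\eta}D(\Lambda)$ on it, for every combination $\Lambda$.

Suppose that this fails for $B$ and $\Lambda$. Then $\Lambda$ involves a variable, and the first such variable $z_j$ satisfies $N_j\geq k^{-\eta}D(\Lambda)$. It follows that $|\Lambda|\leq2k^{-\eta}N_j$ on all of $B$. Write $\pm\Lambda=\beta_jz_j+\beta_0K+\sum_{i>j}\beta_iz_i+\beta$ with $\beta_j>0$, and substitute
\[ K=\beta_jK'+r_0,\qquad z_i=\beta_jz_i'+r_i\quad(i>j),\qquad z_j=z_j'-\beta_0K'-\sum_{i>j}\beta_iz_i', \]
where $0\leq r_i<\beta_j$. Then $|z_j'|\leq h^{O(1)}k^{-\eta}N_j$ on $B$, so we may give $z_j'$ the scale $k^{-\eta}N_j$. Noises remain noises. The box $B$ is covered by $h^{O(1)}k^{\eta/2}$ new boxes, each with $O(k^{-\eta/2}|B|)$ points. So at a cost of $h^{O(1)}$, the non-generic boxes are handled by models in which $N_1\cdots N_s$ is smaller by a factor $k^\eta$. We repeat the whole procedure for these models. There are at most $s/\eta$ rounds, so for small enough $\delta$, the parameter $h$ stays as small as required and the total cost is $\lesssim1$.

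It remains to show that the supremum over generic boxes has $\ell^2$-norm $\lesssim1$. From now on, all boxes are generic or lie within $O(H_i)$ of a generic box in each coordinate. We enlarge them by a bounded factor a bounded number of times, without further comment. Relabel the variables so that the leading symbols of $G_1,\dots,G_s$ appear in order. Thus $D_1\geq\dots\geq D_s$, while the $N_j$ need no longer be sorted. We have the following properties.
\begin{enumerate}[(F1)]
\item If $z_i$ occurs in $G_j$, then $N_i\leq D_j$. In particular $|G_j|\leq h^{O(1)}D_j$.
\item Every combination satisfies $|\Lambda|\gtrsim D(\Lambda)$ at all real points of every box.
\item The leading symbol of $G_j$ does not occur in $G_i$ for any $i>j$.
\end{enumerate}
Put $\sigma_j=D_jH_j$ and $R_j=D_jN_j$. Up to factors $k^{O(\eta)}$, a unit step in $z_j$ changes $F$ by $D_j$, and moving $z_j$ across a box changes it by $\sigma_j$. Setting $z_j$ to zero changes it by $\lesssim R_j$. Write $\Pr_B$ for the uniform measure on $B$. By (F2), $F$ is monotone in $z_j$ on $B$, and conditioning on the other variables gives
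\begin{equation}\label{eq:ball}
\Pr_B[|F-\ell|\lesssim\sigma]\lesssim\frac{1+\sigma/D_j}{H_j}\,\Pr_B[|F-\ell|\lesssim\sigma+\sigma_j].
\end{equation}

\medskip\noindent\textit{Absorbing variables.}
Let $F_t$ be obtained from $F$ by setting $z_{t+1}=\dots=z_s=0$. A pair $(t,R)$ is \emph{admissible} if $R\geq\max\{1,R_{t+1},\dots,R_s\}$, and either $t=0$ or $D_t>k^{4\eta}R$. In this case $|F-F_t|\lesssim R$. The forms $G_1,\dots,G_t$ keep their leading symbols, and their combinations change by at most $k^\eta R$. So $F_t$ also satisfies (F1)--(F3) and \eqref{eq:ball}. Define
\[ p_{t,R}(\ell)=\sup_BR^{-1/2}\,\Pr_B[|F_t-\ell|\leq R]. \]
A function is \emph{dominated} by $p_{t,R}$ if it is $\lesssim$ a sum of $\lesssim1$ translates of $p_{t,R}$.

\begin{claim}\label{cl:absorb}
Suppose that $t=s$ or that $t$ belongs to an admissible pair. Let $1\leq j\leq t+1$, $R\geq\max\{1,R_j,\dots,R_s\}$, and $\sigma\lesssim R$. If $j>1$, assume also that $\sigma^2\lesssim RD_{j-1}$. Then
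\[ \sup_BR^{-1/2}\,\Pr_B[|F_t-\ell|\lesssim\sigma] \]
is dominated by $p_{t',R'}$ for an admissible pair with $t'<j$ and $R'\geq R$.
\end{claim}

\begin{proof}
If $j=1$ or $D_{j-1}>k^{4\eta}R$, take $(t',R')=(j-1,R)$. Otherwise we replace $j$, $R$, $\sigma$ by $j-1$, $\max\{R,R_{j-1}\}$, $\sigma+\sigma_{j-1}$. The hypotheses are preserved, since $\sigma_{j-1}^2=R_{j-1}D_{j-1}$. If $R$ is unchanged, the function does not decrease. If $R$ increases, we use \eqref{eq:ball} together with
\[ R^{-1/2}\,\frac{1+\sigma/D_{j-1}}{H_{j-1}}\lesssim\frac{D_{j-1}^{-1/2}}{H_{j-1}}=R_{j-1}^{-1/2}.\qedhere \]
\end{proof}

Call an ordered pair $(y,v)$ of distinct indices \emph{crossing} if $D_y<N_y$, $D_v\leq N_y$, and $D_y\leq N_v$. The next claim removes the noise and all crossing pairs.

\begin{claim}\label{cl:start}
The function $\sup_{B,\nu}\E_{z\in B}\,\nu(z,\ell-F(z))$ is dominated by $p_{t,R}$ for an admissible pair $(t,R)$ such that $\{1,\dots,t\}$ contains no crossing pair.
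\end{claim}

\begin{proof}
If there are crossing pairs, choose one, $(y,v)$, with $N_y$ as large as possible. It is enough to obtain domination with $R\geq N_y$, since then the first index of every crossing pair exceeds $t$.

\textit{Case 1: there is no crossing pair, or $D_y\leq m$.} Let $R$ be the maximum of $m$ and all $R_j$ with $D_j\leq m$. If $y$ exists, then $R\geq R_y\geq N_y$. If $R=m$, we use $\nu(z,\xi)\leq m^{-1/2}\one[|\xi|\leq m]$ and Claim~\ref{cl:absorb} with $\sigma=m$. Otherwise $R=R_j>m\geq D_j$ for some $j$. Fix all variables but $z_j$. By \eqref{eq:noise} with $N=N_j$, the average over $z_j$ is
\[ \lesssim\frac1{\sqrt m\,H_j}\Big(1+\frac{\sqrt m+m/H_j}{D_j}\Big)\lesssim R_j^{-1/2}. \]
It vanishes unless $|F-\ell|\lesssim\sigma:=m+\sigma_j$ for all values of $z_j$. As $\sigma^2\lesssim Rm$, Claim~\ref{cl:absorb} applies.

\textit{Case 2: $D_y>m$.} Let $\cV=\{j:D_j\leq N_y\}$. Every $j\in\cV$ has $N_j\leq N_y$, as otherwise $(j,y)$ would be crossing. Also, if $j\in\cV$ and $R_j>R_y$, then $(y,j)$ is crossing. So we may choose $v$ such that $R:=\max_{j\in\cV}R_j$ equals $R_y$ or $R_v$.

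Fix all variables but $z_y$ and $z_v$. Since $N_y,N_v>m$, property \eqref{eq:noise} bounds $\nu(z,\xi)$ by a function of $\xi$ alone, with sum $O(1)$. Let $\Pi$ be the largest point probability of $F$ as $(z_y,z_v)$ ranges over the box. We show that $\Pi\lesssim R^{-1/2}$, possibly after averaging over one more variable from $\cV$. Claim~\ref{cl:absorb} then applies with $\sigma=\max_{j\in\cV}\sigma_j$, because $m\leq\sigma$ and $\sigma^2\leq RN_y$.

By (F1), $F=G_yz_y+P(z_v)$, where $G_y$ does not involve $z_y$ and $P(z_v)=cz_v^2+c_1z_v+c_0$. Note that $H_yH_v\geq\sqrt R$. Suppose first that $z_v$ occurs in $G_y$, with coefficient $\alpha\neq0$. Division gives
\[ \alpha^2(F-\ell)=G_y\cdot(\alpha^2z_y+\alpha cz_v+r_1)+r_2, \]
for integers $r_1,r_2$ independent of $z_y,z_v$. If $r_2\neq0$, then $F=\ell$ has $\lesssim1$ solutions by the divisor bound. If $r_2=0$, then the second factor vanishes at any solution. Differentiating in $z_v$ gives $\alpha G_v=cG_y$ there, contradicting (F2). Thus $\Pi\lesssim1/(H_yH_v)\leq R^{-1/2}$.

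Now suppose that $z_v$ does not occur in $G_y$, and let $d=\min\{D_y,D_v\}$. In any solution of $F=\ell$, the value of $z_v$ determines $z_y$, lies in a fixed interval of length $\lesssim\min\{H_v,\sigma_y/D_v\}$, and satisfies $P(z_v)\equiv\ell\pmod{G_y}$. We claim that these $z_v$ lie in $\lesssim1$ residue classes to moduli $\gtrsim D_y/g$, where $g=\sqrt d$ if $c\neq0$ and $g=\gcd(G_y,G_v)$ if $c=0$. This is clear for $c=0$. If $c\neq0$, then $D_v\geq N_v\geq D_y$, so $d=D_y$. For two solutions $u,u'$, we can write $|G_y|=q_1q_2$ with $q_1\mid u-u'$ and $q_2\mid c(u+u')+c_1$. One factor is at least $\sqrt{|G_y|}$, and the claim follows by fixing $u'$. Hence
\[ \Pi\lesssim\frac1{H_yH_v}+g\min\Big\{\frac1{D_yH_y},\frac1{D_vH_v}\Big\}, \]
and it suffices to show that $g\lesssim\sqrt d$ on average when $c=0$.

This is trivial if $G_y$ or $G_v$ has leading symbol $1$. Otherwise, one of their two leading symbols is a variable $z_i$ with $i\in\cV$. Indeed, if $N_y=k$, then $\cV$ contains every index. If $N_y<k$, then both symbols are variables of scale at most $N_y$. The forms $G_j$ with $j\notin\cV$ have distinct leading symbols of scale greater than $N_y$, so there are at most $1+|\{j:N_j>N_y\}|$ indices outside $\cV$. These include all $j$ with $N_j>N_y$, which leaves room for only one more.

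Let $\alpha,\beta$ be the coefficients of $z_i$ in $G_y,G_v$. Then $g\lesssim d$, and $g$ divides $\beta G_y-\alpha G_v$, which is independent of $z_i$ and nonzero by (F2). As $z_i$ varies, each divisor $g_0$ of this number divides $g$ with probability $\lesssim1/g_0+1/H_i$. Since $H_i\geq\sqrt d$, the average of $g$ is $\lesssim\sqrt d$.
\end{proof}

\medskip\noindent\textit{Major and minor arcs.}
By Claim~\ref{cl:start}, it remains to prove that $\|p_{t,R}\|_2\lesssim1$ whenever $(t,R)$ is admissible and $\{1,\dots,t\}$ contains no crossing pair. We use induction on $t$, the case $t=0$ being trivial. Let $t\geq1$, and write $F$ for $F_t$. Put
\[ S_j=\max\{\sigma_j,\dots,\sigma_t\}\quad(j\leq t),\qquad S_{t+1}=R. \]
We say that $z_1$ is \emph{anchored} if the leading symbol of $G_1$ is $K$. Such a variable needs separate treatment, as we cannot average over $K$. If $z_1$ is anchored, let $J=\{2,\dots,t\}$ and $W_j=\max\{1,\min\{H_1,S_j/k\}\}$. Otherwise, let $J=\{1,\dots,t\}$ and $W_j=1$. In both cases $W_{t+1}=1$, and for $j\in J$ the leading symbol of $G_j$ is one of $z_1,\dots,z_t$. For $j\in J$, set
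\[ Q_j=\min\Big\{\max\{H_j,W_j\},\ \frac{S_{j+1}W_j}{D_jW_{j+1}}\Big\}. \]
Since $D_j\leq k$ and $S_j\leq D_j\sqrt k$, we have
\begin{equation}\label{eq:QW}
Q_j\leq S_j/D_j\qquad\text{and}\qquad W_j\leq\max\{1,D_j/\sqrt k\}.
\end{equation}
Let $\tau=k^{-5\eta}$, and define the major arcs
\[ \Omega_j=\{\theta\in\RR/\ZZ:\|q\theta\|\leq\tau/D_j\text{ for some }1\leq q\leq\tau Q_j\}. \]
Let $\chi_j\colon\RR/\ZZ\to[0,1]$ equal $1$ on $\Omega_j$, be supported within distance $\tau/S_j$ of $\Omega_j$, and have $r$-th derivative $O_r((S_j/\tau)^r)$ for every $r$.

Fix a smooth compactly supported function $\psi\geq\one_{[-3,3]}$. Also fix a Schwartz function $b_0\geq\one_{[-1,1]}$ whose Fourier transform is supported in $[-1/4,1/4]$, and let $b(\ell)=R^{-1/2}b_0(\ell/R)$. Then $|\hat b(\theta)|\lesssim\sqrt R\,\one[\|\theta\|\leq1/(4R)]$. Cover the generic boxes by a grid of disjoint boxes. For a grid box $B$ with centre $(o_i)$, put
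\[ \psi_B(z)=\prod_{i\leq t}\frac1{H_i}\psi\Big(\frac{z_i-o_i}{H_i}\Big),\qquad\varphi_B(\theta)=\sum_z\psi_B(z)\ee(\theta F(z)),\qquad f_B(\ell)=\sum_z\psi_B(z)b(\ell-F(z)). \]
Then $p_{t,R}\lesssim\max_Bf_B$ and $\hat f_B=\varphi_B\hat b$. We write $f_B=f_B^0+\sum_{j\in J}f_B^j$, where
\[ \widehat{f_B^0}=\hat f_B\prod_{i\in J}(1-\chi_i)\qquad\text{and}\qquad\widehat{f_B^j}=\hat f_B\,\chi_j\prod_{i>j}(1-\chi_i). \]

\begin{claim}\label{cl:minor}
We have $\sum_B\|f_B^0\|_2^2\lesssim1$.
\end{claim}

\begin{claim}\label{cl:major}
For each $j\in J$, up to a negligible error, $\max_B|f_B^j|$ is dominated by $p_{t',R'}$ for an admissible pair with $t'<j$.
\end{claim}

Since $p_{t,R}$ is supported on $|\ell|\lesssim k^2$, these two claims and the induction hypothesis give $\|p_{t,R}\|_2\lesssim1$. This proves Proposition~\ref{prop:profile}, subject to the claims, to which we now turn.

\subsection{Proof of Claim~\ref{cl:minor}}

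For $n\in\ZZ^t$, let $\Gamma_j=2G_j(n/2)\in\ZZ$. As $F$ is quadratic, $F(z)-F(n-z)=\sum_j(z_j-n_j/2)\Gamma_j$, and so
\[ |\varphi_B(\theta)|^2=\sum_n\sum_z\psi_B(z)\psi_B(n-z)\,\ee\Big(\theta\sum_j(z_j-n_j/2)\Gamma_j\Big). \]
The inner sum is $\lesssim1/(H_1\cdots H_t)$. By Poisson summation, it is negligible unless $\|\theta\Gamma_j\|\lesssim1/H_j$ for all $j$. Each $n$ arises from $O(1)$ grid boxes. Write
\[ \Phi(H,\Gamma)=H\,\one[\|\theta\Gamma\|\lesssim1/H], \]
with the implied constant chosen so that $\Phi(1,\Gamma)=1$. Up to a negligible error, we obtain
\begin{equation}\label{eq:average}
\sum_B|\varphi_B(\theta)|^2\lesssim\E_n\Big[\one[n/2\text{ lies in a box}]\prod_{j\leq t}\Phi(H_j,\Gamma_j)\Big],
\end{equation}
where the $n_i$ are independent and uniform in ranges $|n_i|\leq O(h)N_i$.

If $z_1$ is anchored, let $\kappa_2=\Gamma_1$. For $j\in J$, obtain $\kappa_{j+1}$ from $\kappa_j$ by eliminating the leading variable of $\Gamma_j$: if this variable occurs in $\kappa_j$, take an integer combination of $\kappa_j$ and $\Gamma_j$, and otherwise let $\kappa_{j+1}=\kappa_j$. If $z_1$ is not anchored, put $\kappa_j=k$ for all $j$. Let $\mathcal N_j$ be the set of $n$ such that $\Gamma_i\neq0$ and $|\kappa_i|\gtrsim k$ for all $i\geq j$. By (F2), it contains every $n$ contributing to \eqref{eq:average}. Define
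\[ I_j(W)=\E_n\int\one[n\in\mathcal N_j]\,\Phi(W,\kappa_j)\,R\,\one[\|\theta\|\lesssim1/R]\prod_{i=j}^t\Phi(H_i,\Gamma_i)\one[\theta\notin\Omega_i]\,d\theta. \]
Here we read $\theta\notin\Omega_i$ as saying that $\|q\theta\|\gtrsim1/D_i$ for all $1\leq q\leq\tau Q_i$, so that this constant may also deteriorate. By Parseval's identity, we need to show that $I_2(H_1)\lesssim1$ in the anchored case, and $I_1(1)\lesssim1$ otherwise.

Fix $n$, and shift $\theta$ by at most $k^{-C\eta}/S_j$ for a large constant $C$. By (F1) and \eqref{eq:QW}, this affects the factors of the integrand other than $\Phi(W,\kappa_j)$ only through their implied constants. The same holds for $\Phi(W,\kappa_j)$ if $W\leq W_j$. We call such factors \emph{stable}. When integrating a nonnegative function against stable factors, we may replace it by its average over the interval of length $1/S_j$ centred at $\theta$. For $W\leq H_1$, this average of $\Phi(W,\kappa_j)$ is $\lesssim\Phi(\min\{W,W_j\},\kappa_j)$, since $k\lesssim|\kappa_j|\lesssim k$. Thus
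\begin{equation}\label{eq:shrink}
I_j(W)\lesssim I_j(\min\{W,W_j\}).
\end{equation}
It therefore suffices to prove $I_j(W)\lesssim1$ for $1\leq W\leq W_j$. We do this by downward induction on $j$, the case $j=t+1$ being clear.

Let $j\in J$ and $D=D_j$, and let $n_u$ be the leading variable of $\Gamma_j$. It has scale $D$. By (F3), it occurs neither in $\Gamma_i$ nor in $\kappa_i$ for $i>j$. If it does not occur in $\kappa_j$, put $H=H_j$ and $W'=W$. Otherwise, put $H=\max\{W,H_j\}$ and $W'=\min\{W,H_j\}$. In both cases
\[ \Phi(W,\kappa_j)\Phi(H_j,\Gamma_j)\lesssim\Phi(W',\kappa_{j+1})\Phi(H,\Gamma), \]
where $\Gamma=\Gamma_j$ if $H=H_j$, and $\Gamma=\kappa_j$ otherwise. Let $\Psi(\theta)$ be the average of $\Phi(H,\Gamma)\one[\Gamma_j\neq0]$ over $n_u$. We claim that
\begin{equation}\label{eq:Psi}
\Psi(\theta)\lesssim1+\min\Big\{\frac Hq,\frac1{D|q\theta-a|}\Big\}\qquad\text{for some reduced $a/q$ with }q\lesssim\min\{H,D\}.
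\end{equation}
For $H\lesssim D$, this follows from Lemma~\ref{lem:count}. Suppose that $H\geq k^{C\eta}D$ for a large $C$. Then $\Gamma=\Gamma_j$ by \eqref{eq:QW}, so we are counting integers $0<|w|\lesssim D$ with $\|\theta w\|\lesssim1/H$. Let $q$ be the least positive one, and let $a$ be the integer nearest to $q\theta$; by minimality, $a/q$ is reduced. For any other solution $w$, with nearest integer $a'$, we have $|a'q-aw|\leq q\|\theta w\|+|w|\|\theta q\|<1$. So $w=iq$ with $|i|\lesssim D/q$ and $|i||q\theta-a|\lesssim1/H$, which gives \eqref{eq:Psi}.

Now let $\theta\notin\Omega_j$. By \eqref{eq:Psi}, we have $\Psi(\theta)\lesssim1$ unless $q>\tau Q_j$ and $|q\theta-a|\leq1/D$. If $Q_j=\max\{H_j,W_j\}\geq H$, then $\Psi(\theta)\lesssim1$ in that case too, and \eqref{eq:shrink} finishes the induction step. Otherwise $Q_j=S_{j+1}W_j/(DW_{j+1})$, and $\Psi\lesssim1+\sum_Q\Psi_Q$. Here $Q$ runs over the powers of two with $Q_j\lesssim Q\lesssim\min\{H,D\}$, and
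\[ \Psi_Q(\theta)=\sum_{Q\leq q<2Q}\ \sum_{(a,q)=1}\min\Big\{\frac Hq,\frac1{D|q\theta-a|}\Big\}\one\big[|q\theta-a|\leq1/D\big]. \]
The term $1$ is again handled by \eqref{eq:shrink}. Each summand of $\Psi_Q$ has integral $\lesssim1/(QD)$, and the fractions $a/q$ are $1/(4Q^2)$-separated. So the average of $\Psi_Q$ over any interval of length $1/S_{j+1}$ is
\[ \lesssim\frac{S_{j+1}+Q^2}{QD}\lesssim\frac{W_{j+1}}{W_j}. \]
For the first term we used $Q\gtrsim Q_j$. For the second we used $QW_j\lesssim D$, which follows from \eqref{eq:QW} and $Q\lesssim\min\{\sqrt k,D\}$. Finally, with $W''=\min\{W',W_{j+1}\}$, we have
\[ \Phi(W',\kappa_{j+1})\lesssim\frac{W_j}{W_{j+1}}\,\Phi(W'',\kappa_{j+1}), \]
and all factors of $I_{j+1}(W'')$ are stable. Hence each $\Psi_Q$ contributes $\lesssim I_{j+1}(W'')\lesssim1$. \qed

\subsection{Proof of Claim~\ref{cl:major}}

Write $D=D_j$, $Q=Q_j$, and $S=S_j$. We may assume $Q\geq1/\tau$, as otherwise $\chi_j=0$. Choose $v\in\{j,\dots,t\}$ with $\sigma_v=S$. By \eqref{eq:QW}, we have $H_v\geq S/D\geq Q$.

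We need a second source of cancellation. One of the following holds, where $v'$ denotes an index in $\{j,\dots,t\}\setminus\{v\}$:
\begin{enumerate}[(a)]
\item $H_{v'}\geq Q$ for some $v'$;
\item $W_j>1$, and either $W_j\geq Q$, or $VW_j\geq Q$ for some $v'$ and some $1\leq V\leq\min\{H_{v'},k/D\}$.
\end{enumerate}
If $v\neq j$, this follows from $Q\leq\max\{H_j,W_j\}$. Let $v=j$, and use $Q\leq S_{j+1}W_j/(DW_{j+1})$. If $S_{j+1}\leq D$, then $Q\leq W_j$. Otherwise $S_{j+1}=\sigma_{v'}\leq DH_{v'}$ for some $v'>j$. If $W_{j+1}=W_j$, we get (a). If not, then $W_{j+1}=\max\{1,S_{j+1}/k\}$, and (b) holds with $V=\min\{S_{j+1},k\}/D$.

Our main task is to show that, up to a negligible error,
\begin{equation}\label{eq:major}
|f_B^j(\ell)|\lesssim\frac{\sqrt R+Q}S\,\Pr_B[|F-\ell|\lesssim S].
\end{equation}
In case (a), let $x=z_{v'}$. In case (b), let $x$ consist of $z_1$ and, if it is used, $z_{v'}$; split their ranges into intervals of lengths about $W_j$ and $V$. Fix all variables other than $z_v$ and $x$. This decomposes $\psi_B$ into pieces. After normalisation, each piece has the form
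\[ H_v^{-1}\psi\big((z_v-o_v)/H_v\big)\,\omega(x),\qquad\text{where }0\leq\omega\leq\one_Y/|Y|, \]
and $Y$ is a product of intervals with $|Y|\gtrsim Q$. On each piece, $F$ varies by $\lesssim S$, since $kW_j\leq S$ in case (b).

The multiplier $\hat b\,\chi_j\prod_{i>j}(1-\chi_i)$ is smooth at scale $\tau/S$, so its Fourier coefficients are negligible beyond $k^{6\eta}S$. A piece therefore contributes negligibly unless $|F-\ell|\lesssim S$ on all of it. Writing $\varphi$ for the exponential sum of one piece, \eqref{eq:major} will follow from
\begin{equation}\label{eq:L1}
\int\chi_j|\hat b||\varphi|\,d\theta\lesssim(\sqrt R+Q)/S.
\end{equation}

On the support of $\chi_j$ we have $\theta=a/q+\beta$, with $a/q$ reduced, $q\leq\tau Q$, and $|\beta|\leq2\tau/(qD)$. If also $\hat b(\theta)\neq0$ and $q>1$, then $\|a/q\|\leq1/R$. This leaves $O(q/R)$ choices of $a$.

Write $F=cz_v^2+\gamma(x)z_v+P(x)$. If $c\neq0$, then $q\leq H_v\leq\sqrt D$ by (F1). In all cases, the function $u\mapsto\psi((u-o_v)/H_v)\ee(\beta F(u,x))$ has $r$-th derivative $O_r((k^{-\eta}/q)^r)$. Poisson summation in each residue class modulo $q$ shows that, up to a negligible error,
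\[ \varphi(\theta)=\sum_x\omega(x)\,\Sigma_x(a,q)\,\mathcal I_x(\beta), \]
where
\[ \Sigma_x(a,q)=\frac1q\sum_{u\bmod q}\ee\Big(\frac{aF(u,x)}q\Big),\qquad\mathcal I_x(\beta)=\frac1{H_v}\int\psi\Big(\frac{u-o_v}{H_v}\Big)\ee(\beta F(u,x))\,du. \]
We have $\mathcal I_x(\beta)=O(1)$. By (F2) and integration by parts, $\mathcal I_x(\beta)$ is negligible unless $|\beta|\lesssim1/S$. In particular, $q=1$ contributes $\lesssim\sqrt R/S$ to \eqref{eq:L1}. For the other denominators, it is enough to show that, for each fixed $\beta$,
\begin{equation}\label{eq:farey}
\sum_{1<q\leq Q}\ \sum_{\substack{(a,q)=1\\\|a/q\|\leq1/R}}\Big|\sum_x\omega(x)\Sigma_x(a,q)\mathcal I_x(\beta)\Big|\lesssim\frac Q{\sqrt R}.
\end{equation}

If $c=0$, then $\Sigma_x(a,q)=0$ unless $q$ divides $\gamma(x)=G_v\neq0$. By the divisor bound, the left-hand side is $\lesssim Q/R$.

Suppose that $c\neq0$. We may restrict $x$ to one of the $2|c|$ classes $\gamma(x)\equiv\gamma_0\pmod{2c}$. Completing the square gives $\Sigma_x(a,q)=\Sigma(a,q)\,\ee(aF^*(x)/q)$, where $\Sigma(a,q)$ is a normalised Gauss sum independent of $x$, so that $|\Sigma(a,q)|\lesssim q^{-1/2}$, and
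\[ F^*=(4cF-G_v^2+\gamma_0^2)/(4c) \]
is independent of $z_v$ and integer-valued on the class. Each partial derivative of $4cF^*$ in a coordinate of $x$ is a combination, and hence nonzero by (F2). In case (a), it follows that $F^*$ takes each value at most twice on $Y$. In case (b), the derivative in $z_1$ has size $\gtrsim k$, while varying $z_{v'}$ changes $F^*$ by $\lesssim DV\leq k$. So in both cases, $F^*$ takes each value $\lesssim1$ times on $Y$.

The Ramanujan sum $c_q(n)=\sum_{(a,q)=1}\ee(an/q)$ satisfies $|c_q(n)|\leq\gcd(q,n)$. Thus $\sum_{q\leq Q}|c_q(n)|$ is $\lesssim Q$ for $0<|n|\leq k^{O(1)}$, and is at most $Q^2$ for $n=0$. Expanding the square gives
\[ \sum_{q\leq Q}\sum_{(a,q)=1}\Big|\sum_x\omega(x)\mathcal I_x(\beta)\ee\Big(\frac{aF^*(x)}q\Big)\Big|^2\lesssim Q+\frac{Q^2}{|Y|}\lesssim Q. \]
On the other hand, the sum of $|\Sigma(a,q)|^2$ over the fractions in \eqref{eq:farey} is $\lesssim Q/R$. Cauchy--Schwarz now gives \eqref{eq:farey}, and with it \eqref{eq:major}.

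It remains to bring \eqref{eq:major} into the form required by Claim~\ref{cl:absorb}. Choose $y\in\{j,\dots,t\}$ with $R_y$ as large as possible. Then $R\leq D_y\leq R_y$, $S\leq R_y$, and $S^2\leq R_yD$. Moreover,
\[ \sqrt R/S\leq\sqrt{D_y}/\sigma_y=R_y^{-1/2}. \]
So Claim~\ref{cl:absorb} finishes the proof whenever $Q/S\leq R_y^{-1/2}$. As $Q/S\leq1/D$, we may assume that $R_y>D^2$, and hence $N_y>D\geq D_y$. Since there are no crossing pairs,
\begin{equation}\label{eq:nocross}
N_i<D_y\qquad\text{for every $i\leq t$ with $i\neq y$ and }D_i\leq N_y.
\end{equation}
In case (a), one of $v,v'$ differs from $y$. Then \eqref{eq:nocross} gives $Q\leq\sqrt{D_y}$, and so $Q/S\leq R_y^{-1/2}$.

In case (b), we have $S\geq k$. Also $Q\leq H_v\leq H_y$ by \eqref{eq:nocross}, and $\sqrt R\leq H_y$. The leading variable $z_u$ of $G_y$ has scale $D_y<N_y$, so $u\neq y$. By \eqref{eq:nocross}, we get $D_u>N_y$, and hence $R_u>R_y$. Choose $w\leq t$ with $R_w$ as large as possible. Then $R_w>R_y$, and \eqref{eq:nocross} forces $D_w>N_y$. Applying \eqref{eq:ball} to $z_w$ replaces the factor $(\sqrt R+Q)/S$ in \eqref{eq:major} by a factor
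\[ \lesssim\frac{H_y}S\cdot\frac{1+S/D_w}{H_w}\leq\frac{k^{-1/2}+D_w^{-1/2}}{H_w}\lesssim R_w^{-1/2}, \]
and replaces $S$ in the event by $S+\sigma_w\leq2R_w$. Claim~\ref{cl:absorb}, applied with first index $1$ and with $R_w$ in the role of $R$, completes the proof. \qed

\end{document}
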